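\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{ut}{Theorem}
\numberwithin{ut}{section}
\newtheorem{ul}[ut]{Lemma}
\newtheorem*{umain}{Main Theorem}
\newtheorem{uq}{Question}
\newtheorem{ucl}{Claim}

\theoremstyle{definition}
\newtheorem{ue}{Example}

\begin{document}

\title{Explosion points, rational curves, and the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a completely metrizable connected plane set which has an explosion point and embeds into a rational curve. The curve cannot be planar: we prove that rational plane curves contain no biconnected sets. We also show that a Suslinian plane curve can contain a connected set with a dispersion point, but neither one with an explosion point nor an indecomposable one.
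\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of B.~Knaster and C.~Kuratowski \cite{kk} that deleting one point from a connected plane set can destroy all of its non-degenerate connected subsets. The closure of their example contains uncountably many disjoint arcs. J.~Grispolakis asked whether connected sets with dispersion points are always too large to fit inside rational continua \cite[Problem 79]{hpb}.

D.S.~Lipham \cite{lip} showed that they are not. He constructed two completely metrizable connected plane sets with rational compactifications, one with a dispersion point and one indecomposable. J.J.~Dijkstra and Lipham \cite[Section 5]{dl} then replaced the dispersion point with an explosion point, but lost completeness in doing so. Their example comes from a function, defined by transfinite recursion, whose graph is dense in (Cantor set)$\,\times\,(0,1)$. By the Kuratowski--Ulam theorem, such a graph is never a $G_\delta$-set.

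In both papers the rational compactifications are supplied by a general existence theorem, which gives no information about planarity. Some restrictions in the plane were found later. Lipham, J.~van Mill, M.~Tuncali, E.D.~Tymchatyn and K.~Valkenburg \cite[Theorem A]{buried} proved that a totally disconnected \textit{Borel} subset of a Suslinian plane continuum is zero-dimensional at all but countably many points. Lipham proved that a hereditarily disconnected $G_\delta$-subset of a Suslinian \textit{chainable} continuum is zero-dimensional at some point \cite{chain}, and that the closure of a self-entwined plane \textit{ray} is not Suslinian \cite{ray}.

Here we obtain an explosion point and completeness in the same example. We then determine, for each of the three kinds of connected sets above, whether it can lie in a rational or Suslinian continuum in the plane.

\begin{umain}\leavevmode
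\begin{itemize}
\item[\textnormal{(a)}] The Cantor fan contains a completely metrizable, rim-discrete, connected set with an explosion point. This set embeds into a rational continuum.
\item[\textnormal{(b)}] No rational plane continuum contains a biconnected set.
\item[\textnormal{(c)}] Some Suslinian plane continuum contains a connected set which has a dispersion point and a countable complement.
\item[\textnormal{(d)}] No Suslinian plane continuum contains a connected set with an explosion point, or an indecomposable connected set.
\end{itemize}
\end{umain}

By (b), the statement proposed by Grispolakis is true for plane continua, and by (c) it becomes false again when ``rational'' is weakened to ``Suslinian''. Parts (b) and (d) apply to arbitrary subsets, Borel or not. Parts (a) and (c) are proved in Section 3, and parts (b) and (d) in Section 4.

\section{Preliminaries}

\subsection{Terminology}

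All spaces are separable and metrizable. The \textit{quasi-component} of a point is the intersection of the clopen sets containing it. A space is \textit{hereditarily disconnected} if its components are singletons, and \textit{totally disconnected} if its quasi-components are singletons.

Let $X$ be a connected space with more than one point. We call $p\in X$ a \textit{dispersion point} when $X\setminus\{p\}$ is hereditarily disconnected, and an \textit{explosion point} when $X\setminus \{p\}$ is totally disconnected. The space $X$ is \textit{biconnected} if it has no partition into two non-degenerate connected sets. This holds whenever $X$ has a dispersion point. It is \textit{indecomposable} if all of its proper closed connected subsets have empty interior.

A space is \textit{rational} if some basis consists of sets with countable boundaries, and \textit{rim-discrete} if some basis consists of sets with discrete boundaries. Both properties pass to subspaces. \textit{Continua} are compact, connected and non-degenerate. A continuum is \textit{Suslinian} if every family of pairwise disjoint subcontinua is countable. Every rational continuum has this property.

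A \textit{disc} is a plane set $W$ homeomorphic to $[0,1]^2$. We write $\partial W$ for its boundary curve, and $\inter W=W\setminus\partial W$.

\subsection{The Cantor fan}

Let $C$ be the middle-thirds Cantor set. Define $\nabla:[0,1]^2\to[0,1]^2$ by $\nabla\langle x,y\rangle=\langle xy+\frac{1-y}{2},y\rangle$. This map collapses $[0,1]\times\{0\}$ to the point $o=\langle\frac12,0\rangle$ and is an embedding on $[0,1]\times(0,1]$. The \textit{Cantor fan} is $\nabla[C\times[0,1]]$. For $X\subseteq C\times(0,1]$ we write $X^\bullet=\nabla[X]\cup\{o\}$.

\subsection{Quoted results}

We often use the fact that two separated subsets of a metric space lie in disjoint open sets. We also need three published theorems.
\begin{itemize}
\item[(T1)] A space having a basis of open sets with scattered boundaries has a rational metrizable compactification \cite[Theorem 1]{tym}, \cite[Theorem 8]{ili}. So every non-degenerate connected rim-discrete space embeds into a rational continuum.
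\item[(T2)] If $P$ is a connected subset of a connected space $X$, and $P'$ is a component of $X\setminus P$, then $X\setminus P'$ is connected \cite{kk}, \cite[\S46.III]{kur}. So a biconnected space does not contain two disjoint non-degenerate connected sets.
\item[(T3)] Let $A,B\subseteq\mathbb R^2$ be compact sets with $A\cap B$ totally disconnected. Let $a\in A\setminus B$, $b\in B\setminus A$ and $\varepsilon>0$. Then there is a simple closed curve $J$ in the $\varepsilon$-neighborhood of $A$ which separates $a$ from $b$ and satisfies $J\cap(A\cup B)\subseteq A\cap B$ \cite[VI.3.1]{why}.
\end{itemize}

\section{Main examples}

\begin{ue}
There is a $G_\delta$-set $X\subseteq C\times(0,1)$, meeting each vertical line at most once, such that $X^\bullet$ is non-degenerate, connected and rim-discrete.

We first define a rim-discrete set $Y$. As in \cite{lip}, we delete filled-in graphs of D\k{e}bski's jump functions \cite{deb} and keep one point from each jump. As in \cite{dl}, different functions jump at different places. Our graphs are allowed to cross, so no tiling is needed. The new step is the selection of $X\subseteq Y$ by a countable tree of boxes. It combines the bisection pattern of Kuratowski's one-dimensional graph \cite{kur32} with the branching pattern of the Lelek fan \cite{lel}.

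Let $[p_k,q_k]$, $k<\omega$, list the intervals with rational endpoints $0<p_k<q_k<1$. Let $E_0,E_1,\ldots$ be pairwise disjoint countable dense subsets of $C$ consisting of two-sided limit points of $C$. Put $E=\bigcup_kE_k$ and enumerate $E=\{e_n:n<\omega\}$. Choose weights $w(d)>0$ for $d\in E$ so that $\sum_{d\in E_k}w(d)=q_k-p_k$ for each $k$. For $c\in C$ define
$$f_k^-(c)=p_k+\sum_{d\in E_k,\ d<c}w(d)\qquad\text{and}\qquad f_k^+(c)=p_k+\sum_{d\in E_k,\ d\leq c}w(d).$$
Then $f_k^-$ is lower semi-continuous and $f_k^+$ is upper semi-continuous. Hence
$$D_k=\{\langle c,y\rangle:f_k^-(c)\leq y\leq f_k^+(c)\}\subseteq C\times[p_k,q_k]$$
is compact, and the regions of $C\times[0,1]$ below and above $D_k$ are open. Over each $c\notin E_k$ there is exactly one point of $D_k$.

For $d\in E_k$ choose $h(d)\in(f_k^-(d),f_k^+(d))$ different from the countably many numbers $f_j^-(d)$, $j\neq k$. Let $M_k=\{\langle d,h(d)\rangle:d\in E_k\}$. Thus $M_k\subseteq D_k$, and $M_k\cap D_j=\varnothing$ when $j\neq k$. If $d\in E_k$ and $c<d<c'$, then
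\begin{equation}\label{jump}
f_k^+(c)\leq f_k^-(d)<h(d)<f_k^+(d)\leq f_k^-(c').
\end{equation}
In particular $M_k$ is discrete. Since $E_k$ is dense and $D_k$ is compact, we also have
\begin{equation}\label{close}
\langle c,y\rangle\in D_k\text{ and }c\notin E\ \Longrightarrow\ \langle c,y\rangle\in\overline{M_k}.
\end{equation}
Put
$$Y=\big(C\times(0,1)\big)\setminus\bigcup_{k<\omega}(D_k\setminus M_k),$$
and note that $Y\cap D_k=M_k$ for every $k$.

\begin{ucl}$Y$ is a $G_\delta$-set and $Y^\bullet$ is rim-discrete.\end{ucl}

\begin{proof}[Proof of Claim 1]
Discrete sets are $G_\delta$-sets, so each $D_k\setminus M_k$ is an $F_\sigma$-set. This gives the first assertion.

Given $\langle c_0,y_0\rangle\in Y$, take a clopen $B\subseteq C$ containing $c_0$, and indices $j,k$ with $q_j<y_0<p_k$. The set
$$\nabla\big[\{\langle c,y\rangle\in Y:c\in B\text{ and }f_j^+(c)<y<f_k^-(c)\}\big]$$
is an open neighborhood of $\nabla\langle c_0,y_0\rangle$ in $Y^\bullet$, and it can be made arbitrarily small. Its boundary lies in $\nabla[M_j\cup M_k]$, which is discrete because $D_j\cap D_k=\varnothing$. The sets $\{\langle c,y\rangle\in Y:y<f_k^-(c)\}^\bullet$ form a basis at $o$, and their boundaries lie in the discrete sets $\nabla[M_k]$.
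\end{proof}

Let $T$ be the tree of finite sequences of pairs $\langle i,n\rangle\in\{0,1,2\}\times\omega$. We call $i$ the \textit{type} of $\langle i,n\rangle$. For $t\in T$, let $|t|$ be its length and let $\rho(t)$ be the number of its terms of type $2$. We recursively define boxes
$$R_t=B_t\times[a_t,b_t],$$
where $B_t\subseteq C$ is non-empty and clopen, and $0\leq a_t<b_t\leq1$. Start with $R_\varnothing=C\times[0,1]$.

Suppose $R_t$ is given, and consider the open set
$$O_t=B_t\times\big(\max\{a_t,\,b_t-2^{-\rho(t)}\},\ b_t\big).$$
It meets $M_k$ whenever it contains $B_t\times[p_k,q_k]$. So we may let $k(t)$ be the \textit{least} $k$ such that $M_k\cap O_t\neq\varnothing$. Choose a point
$$m_t=\langle d_t,h_t\rangle\in M_{k(t)}\cap O_t.$$
Since $d_t$ is a two-sided limit point of $C$, there are pairwise disjoint non-empty clopen sets
$$B_{t^\frown\langle i,n\rangle}\subseteq B_t\setminus\{d_t,e_{|t|}\}\qquad(i\leq2,\ n<\omega)$$
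of diameter less than $2^{-|t|}$ such that:
\begin{itemize}
\item every neighborhood of $d_t$ contains all but finitely many of them; and
\item those with $i=0$ lie to the left of $d_t$, and those with $i=1$ lie to the right of $d_t$.
\end{itemize}
For $s=t^\frown\langle i,n\rangle$ put
$$[a_s,b_s]=\begin{cases}[h_t,b_t]&\text{if }i=0,\\ [a_t,h_t]&\text{if }i=1,\\ [0,h_t]&\text{if }i=2.\end{cases}$$
The recursion is complete. By \eqref{jump},
\begin{equation}\label{avoid}
R_{t^\frown\langle i,n\rangle}\subseteq R_t\setminus D_{k(t)}\quad\text{for }i=0,1.
\end{equation}

Let $\alpha$ be an infinite branch of $T$. The sets $B_{\alpha\res n}$ shrink to a point $c_\alpha\in C\setminus E$. The numbers $b_{\alpha\res n}$ are non-increasing; call their limit $b_\alpha$. Let $z_\alpha=\langle c_\alpha,b_\alpha\rangle$. Define
$$G=\{m_t:t\in T\}\cup\{z_\alpha:\alpha\text{ is an infinite branch of }T\}\qquad\text{and}\qquad X=G\cap Y.$$
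Every $m_t$ belongs to $X$.

\begin{ucl}For each infinite branch $\alpha$ we have $m_{\alpha\res n}\to z_\alpha$. If $\alpha$ has only finitely many terms of type $2$, then $k(\alpha\res n)\to\infty$ and $\diam R_{\alpha\res n}\to0$.\end{ucl}

\begin{proof}[Proof of Claim 2]
If $\alpha$ has infinitely many terms of type $2$, then $m_{\alpha\res n}\to z_\alpha$ because $0<b_t-h_t<2^{-\rho(t)}$ for all $t$.

Otherwise, there is an $N$ such that $\rho(\alpha\res n)$ has a constant value $r$ for $n\geq N$. If $N\leq n<n'$, then by \eqref{avoid}
$$m_{\alpha\res n'}\in R_{\alpha\res n'}\subseteq R_{\alpha\res n}\setminus D_{k(\alpha\res n)},$$
so $k(\alpha\res n')\neq k(\alpha\res n)$. Therefore $k(\alpha\res n)\to\infty$.

Let $a=\lim a_{\alpha\res n}$, and suppose $a<b_\alpha$. Choose $k$ with $[p_k,q_k]\subseteq(\max\{a,b_\alpha-2^{-r}\},b_\alpha)$. For all large $n$ we have $B_{\alpha\res n}\times[p_k,q_k]\subseteq O_{\alpha\res n}$, and thus $k(\alpha\res n)\leq k$. This is impossible. So $a=b_\alpha$, and the boxes $R_{\alpha\res n}$, $n\geq N$, shrink to $z_\alpha$. In particular $m_{\alpha\res n}\to z_\alpha$.
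\end{proof}

\begin{ucl}$G$ is a $G_\delta$-set which meets each vertical line at most once.\end{ucl}

\begin{proof}[Proof of Claim 3]
We have $d_t\in B_s$ exactly when $s$ is an initial segment of $t$, and $c_\alpha\in B_s$ exactly when $s$ is an initial segment of $\alpha$. So the points $d_t$ and $c_\alpha$ are all distinct. Let $P$ be the set of these points. Then $G$ is the graph of a function $g:P\to[0,1]$. The set $P$ is closed, since $C\setminus P$ is the union of the open sets
$$B_t\setminus\Big(\{d_t\}\cup\bigcup_{i,n}B_{t^\frown\langle i,n\rangle}\Big),\qquad t\in T.$$

Write $T$ as an increasing union of finite sets $T_n$ with $\varnothing\in T_0$. For $c\in P$ let $g_n(c)=h_t$, where $t$ is the longest member of $T_n$ such that $c\in B_t$. Each $g_n$ is locally constant. Clearly $g_n(d_t)=h_t$ for large $n$, and $g_n(c_\alpha)\to b_\alpha$ by Claim 2. So $g_n\to g$ pointwise, and
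$$G=\bigcap_{j\geq1}\ \bigcup_{n\geq j}\big\{\langle c,y\rangle\in P\times[0,1]:|g_n(c)-y|<1/j\big\}.$$
This is a $G_\delta$-subset of the compact set $P\times[0,1]$.
\end{proof}

\begin{ucl}$X^\bullet$ is connected.\end{ucl}

\begin{proof}[Proof of Claim 4]
A separation of $X^\bullet$ would extend to a pair of disjoint open subsets of the Cantor fan. Their preimages are disjoint open sets $U,V\subseteq C\times[0,1]$ such that
$$X\subseteq U\cup V,\qquad C\times\{0\}\subseteq U,\qquad X\cap V\neq\varnothing.$$
Call $s\in T$ \textit{good} if $B_s\times\{a_s\}\subseteq U$ and $B_s\times\{b_s\}\subseteq V$.

By Claim 2, $V$ contains some $m_t$. Then $t^\frown\langle2,n\rangle$ is good for large $n$. Next, let $s$ be any good sequence. If $m_s\in U$, then $s^\frown\langle0,n\rangle$ is good for large $n$. If $m_s\in V$, then $s^\frown\langle1,n\rangle$ is good for large $n$. One of these cases holds because $m_s\in X$. Hence there is an infinite branch $\alpha$, with finitely many terms of type $2$, such that $\alpha\res n$ is good for all large $n$.

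By Claim 2, the boxes $R_{\alpha\res n}$ are eventually nested and shrink to $z_\alpha$. So $z_\alpha\in\overline U\cap\overline V$, which implies $z_\alpha\notin U\cup V$. We will reach a contradiction by showing $z_\alpha\in X$.

For large $n$, the point $z_\alpha$ is on neither the top nor the bottom of $R_{\alpha\res n}$, since these lie in $U\cup V$. The heights of the boxes tend to $0$ while $\rho(\alpha\res n)$ is eventually constant. Therefore $z_\alpha\in O_{\alpha\res n}\subseteq C\times(0,1)$ for all large $n$. Suppose $z_\alpha\in D_k$ for some $k$. Since $c_\alpha\notin E$, \eqref{close} shows that $O_{\alpha\res n}$ meets $M_k$ for all large $n$. Then $k(\alpha\res n)\leq k$ for all large $n$, contrary to Claim 2. So $z_\alpha$ lies in no $D_k$, and $z_\alpha\in G\cap Y=X$.
\end{proof}

By Claims 1 and 3, $X^\bullet$ is a rim-discrete $G_\delta$-subset of the Cantor fan. The first coordinate projection is a continuous injection of $X$ into $C$, so $X$ is totally disconnected. Thus $o$ is an explosion point of the connected set $X^\bullet$. In view of (T1), part (a) of the Main Theorem is proved.
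\end{ue}

\begin{ue}
There is a Suslinian plane continuum $K$ with a co-countable connected subset that has a dispersion point.

We build a self-affine continuum out of segments, each of which is a limit of staircases standing on the preceding segment. A related recursive pattern was used by H.~Cook and A.~Lelek \cite[Example 4.2]{cl} to obtain a hereditarily disconnected co-countable set of positive dimension in a chainable continuum.

Let
$$v_0=\langle\tfrac13,0\rangle,\quad v_1=\langle\tfrac13,\tfrac12\rangle,\quad v_2=\langle\tfrac23,\tfrac12\rangle,\quad v_3=\langle\tfrac23,1\rangle.$$
For $j=1,2,3$ let $S_j$ be the segment from $v_{j-1}$ to $v_j$. Put $S=S_1\cup S_2\cup S_3$ and $S_0=[0,1]\times\{0\}$. For $n<\omega$ let $\varepsilon_n=3^{-n-2}$, and define affine maps on $Q=[0,1]^2$ by
\begin{align*}
\varphi_{1,n}\langle x,y\rangle&=v_0+\langle\varepsilon_n(x-2),\,y/2\rangle,\\
\varphi_{2,n}\langle x,y\rangle&=v_1+\langle y/3,\,\varepsilon_n(x-2)\rangle,\\
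\varphi_{3,n}\langle x,y\rangle&=v_2+\langle\varepsilon_n(x-2),\,y/2\rangle.
\end{align*}
Each map is injective and $\frac12$-Lipschitz. The images $Q_{j,n}=\varphi_{j,n}[Q]$ are the rectangles
\begin{align*}
Q_{1,n}&=[\tfrac13-2\varepsilon_n,\tfrac13-\varepsilon_n]\times[0,\tfrac12],\\
Q_{2,n}&=[\tfrac13,\tfrac23]\times[\tfrac12-2\varepsilon_n,\tfrac12-\varepsilon_n],\\
Q_{3,n}&=[\tfrac23-2\varepsilon_n,\tfrac23-\varepsilon_n]\times[\tfrac12,1].
\end{align*}
The following can be read off from these formulas.
\begin{itemize}
\item[(i)] The $Q_{j,n}$ are pairwise disjoint subsets of $Q$, and $\varphi_{j,n}[Q\setminus S_0]\subseteq Q\setminus S_0$.
\item[(ii)] $Q_{j,n}$ misses $S_i$ when $i\neq j-1$. It meets $S_{j-1}$ exactly in its side $\varphi_{j,n}[S_0]$, which contains neither endpoint of $S_{j-1}$.
\item[(iii)] As $n\to\infty$, both $Q_{j,n}$ and $\varphi_{j,n}[S]$ converge to $S_j$ in the Hausdorff metric.
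\end{itemize}

For finite sequences $u$ of pairs $\langle j,n\rangle$, define $\varphi_u$ by letting $\varphi_\varnothing$ be the identity and $\varphi_{u^\frown\langle j,n\rangle}=\varphi_u\circ\varphi_{j,n}$. We call the sets $\varphi_u[S]$ \textit{staircases}, the segments $\varphi_u[S_j]$ \textit{edges}, and the points $\varphi_u(v_j)$ \textit{vertices} ($0\leq j\leq3$). By (ii) and induction on the length of $u$:
\begin{itemize}
\item[(iv)] $\varphi_u[S_0]$ lies in $S_0$, or in $\varphi_{u'}[S]$ for some proper initial segment $u'$ of $u$.
\end{itemize}
The staircase $\varphi_u[S]$ meets $\varphi_u[S_0]$ at $\varphi_u(v_0)$. So the union $H_0$ of $S_0$ and all staircases is connected, and $H=\overline{H_0}$ is a continuum. We have
\begin{equation}\label{self}
H=S_0\cup S\cup\bigcup_{j,n}\varphi_{j,n}[H].
\end{equation}
Indeed, the right side contains $H_0$ and is closed by (iii), and it lies in $H$ because $\varphi_{j,n}[H_0]\subseteq H_0$. From (i), (ii) and \eqref{self} we get $H\cap Q_{j,n}=\varphi_{j,n}[H]$.

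\begin{ucl}Every non-degenerate connected subset of $H$ contains a non-degenerate subsegment of an edge.\end{ucl}

\begin{proof}[Proof of Claim 5]
Suppose $A$ is a counterexample. It is enough to show that $A$ lies in some $Q_{j,n}$. For then $\varphi_{j,n}^{-1}[A]\subseteq H$ is a counterexample of at least twice the diameter, and repeating this contradicts the boundedness of $H$.

The set $A$ is not contained in the finite tree $S_0\cup S$. Let $j$ be least such that $A\cap Q_{j,n}\neq\varnothing$ for some $n$, and fix such an $n$. Then $A\subseteq Q_{j,n}\cup S_{j-1}\cup F$, where
$$F=\bigcup_{i\neq j-1}S_i\ \cup\ \bigcup\{Q_{i,m}:i\geq j\text{ and }\langle i,m\rangle\neq\langle j,n\rangle\}.$$
The set $F$ is closed by (iii), and it misses $Q_{j,n}$ by (i) and (ii). Enlarge $Q_{j,n}$ slightly to an open rectangle $N$ with parallel sides, so that $\partial N$ misses $F$ and meets $S_{j-1}$ in just two points. Since $S_{j-1}\setminus A$ is dense in $S_{j-1}$, we can arrange that neither point is in $A$. Then $A\cap\partial N=\varnothing$, so $A\subseteq N$. The enlargement can be arbitrarily small, and therefore $A\subseteq Q_{j,n}$.
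\end{proof}

By (i), each staircase has at most one point in $S_0$. So there is a countable set $Z\subseteq H\setminus S_0$ which contains a dense subset of every staircase, but no vertex.

\begin{ucl}$H\setminus Z$ is connected.\end{ucl}

\begin{proof}[Proof of Claim 6]
Let $U$ and $V$ be disjoint open subsets of the plane covering $H\setminus Z$. We may assume $S_0\subseteq U$.

We first show that no staircase meets both $U$ and $V$. Suppose $\varphi_u[S]$ does. Its vertices are in $U\cup V$, so one of its three edges $\varphi_u[S_j]$ meets both sets. By (iii), the staircase $\varphi_{u^\frown\langle j,n\rangle}[S]$ meets both sets for all large $n$. By (i), we can choose $n$ so that, in addition, $\varphi_{u^\frown\langle j,n\rangle}[Q]$ misses any one prescribed point. Repeat this step, prescribing the points of $Z$ in turn. We obtain nested rectangles which shrink to a point $z\notin Z$, each containing a staircase that meets both $U$ and $V$. Then $z\in(H\setminus Z)\cap\overline U\cap\overline V$, which is impossible.

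Now every staircase $\varphi_u[S]$ misses $V$, by induction on the length of $u$. For by (iv) and the inductive hypothesis its vertex $\varphi_u(v_0)$ is not in $V$, and is therefore in $U$. Hence $V$ misses $H_0$, and so $V$ misses $H$.
\end{proof}

Let $K=\nabla[H]$. By Claim 6, $X=K\setminus\nabla[Z]=\nabla[H\setminus Z]$ is connected. The space $X\setminus\{o\}$ is homeomorphic to $H\setminus(Z\cup S_0)$, which by (iv) contains no non-degenerate subsegment of an edge. By Claim 5, $o$ is a dispersion point of $X$. It follows that every subcontinuum of $K$ meets the countable set $\nabla[Z]\cup\{o\}$, so $K$ is Suslinian. This proves part (c) of the Main Theorem. Being co-countable in $K$, the set $X$ is also completely metrizable.
\end{ue}

\section{Plane compactifications}

All of our negative results come from one lemma. A non-empty family $\mathcal F$ of subsets of a disc $W$ will be called \textit{branching} if:
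\begin{itemize}
\item[(B1)] every member of $\mathcal F$ meets $\partial W$;
\item[(B2)] whenever a member of $\mathcal F$ is partitioned into any number of relatively open sets, one of these sets belongs to $\mathcal F$; and
\item[(B3)] every member of $\mathcal F$ has two disjoint relatively closed subsets which belong to $\mathcal F$.
\end{itemize}
The use of the cyclic order of disjoint arcs in the next proof follows an idea in \cite[Section 3]{buried}.

\begin{ul}\label{branch}
Let $K\subseteq\mathbb R^2$ be compact, let $W$ be a disc, and let $\mathcal F$ be a branching family of subsets of $K\cap W$. Then:
\begin{itemize}
\item[\textnormal{(a)}] $K\cap\partial W$ is uncountable;
\item[\textnormal{(b)}] if some compact subset of $\inter W$ meets every member of $\mathcal F$, then $K$ contains uncountably many pairwise disjoint continua.
\end{itemize}
\end{ul}

\begin{proof}
We may assume that $K\subseteq W$ and that $W$ is the unit disc $\{z:|z|\leq1\}$.

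We define sets $B_\sigma\in\mathcal F$ and connected $W$-open sets $V_\sigma\supseteq B_\sigma$ for $\sigma\in2^{<\omega}$. Let $V_\varnothing=W$ and let $B_\varnothing\in\mathcal F$ be arbitrary. Given $B_\sigma$ and $V_\sigma$, take $B^0,B^1\subseteq B_\sigma$ as in (B3). These sets are separated, so they lie in disjoint $W$-open sets $U^0,U^1\subseteq V_\sigma$. We take $U^0$ and $U^1$ within distance $2^{-|\sigma|}$ of $K$. The components of $U^i$ are open in $W$. By (B2), one of them, $V_{\sigma^\frown i}$, meets $B^i$ in a member $B_{\sigma^\frown i}$ of $\mathcal F$. Note that each $V_\sigma$ is arcwise connected.

By (B1) we can choose $s_\sigma\in V_\sigma\cap\partial W$. Under the hypothesis of (b) we make this choice as follows. There is $r\in(0,1)$ such that every $V_\sigma$ meets $\{z:|z|\leq r\}$. Take an arc $\gamma_\sigma\subseteq V_\sigma$ with one endpoint $s_\sigma$ on $\partial W$, the other endpoint on the circle $|z|=r$, and all remaining points in the annulus $r<|z|<1$.

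For each $\alpha\in2^\omega$ choose an infinite $N_\alpha\subseteq\omega$ such that $(s_{\alpha\res n})_{n\in N_\alpha}$ converges to a point $s(\alpha)$ in one of three ways: it is constant, it approaches $s(\alpha)$ strictly clockwise, or it approaches $s(\alpha)$ strictly counterclockwise. Then $s(\alpha)\in K\cap\partial W$.

Suppose that $\alpha\neq\beta$, and that their sequences converge to the same point in the same way. Choose $n$ with $V_{\alpha\res n}\cap V_{\beta\res n}=\varnothing$. These two sets contain tails of the respective sequences, so the sequences are not constant. Hence there are four points in cyclic order on $\partial W$ which belong alternately to $V_{\alpha\res n}$ and $V_{\beta\res n}$. Join the first and third by an arc in $V_{\alpha\res n}$, and the second and fourth by an arc in $V_{\beta\res n}$. Two such arcs in a disc must intersect, a contradiction. So $\alpha\mapsto s(\alpha)$ is at most three-to-one, and $\Sigma=\{s(\alpha):\alpha\in2^\omega\}$ is uncountable. This proves (a).

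For (b), let $L_\alpha$ be the limit in the Hausdorff metric of a convergent subsequence of $(\gamma_{\alpha\res n})_{n\in N_\alpha}$. Then $L_\alpha$ is a continuum joining $s(\alpha)$ to the circle $|z|=r$, and
\begin{equation}\label{limit}
L_\alpha\subseteq K\cap\overline{V_{\alpha\res n}}\cap\{z:|z|\geq r\}\quad\text{for all }n.
\end{equation}
All but countably many points of $\Sigma$ are two-sided limit points of $\Sigma$. So it suffices to show $L_\alpha\cap L_\beta=\varnothing$ whenever $s(\alpha)$ and $s(\beta)$ are distinct points of this kind.

There exist $\xi,\eta\in2^\omega$ such that $\{s(\xi),s(\eta)\}$ separates $s(\alpha)$ from $s(\beta)$ in $\partial W$. Choose $n$ so that $V_{\alpha\res n}$, $V_{\beta\res n}$, $V_{\xi\res n}$ and $V_{\eta\res n}$ are pairwise disjoint. Then choose $k,l\geq n$ so that $\{s_{\xi\res k},s_{\eta\res l}\}$ also separates $s(\alpha)$ from $s(\beta)$ in $\partial W$. Let $\Gamma$ be the union of $\gamma_{\xi\res k}$, $\gamma_{\eta\res l}$, and the straight segment joining their inner endpoints. This is an arc which meets $\partial W$ only at its endpoints, so it separates $s(\alpha)$ from $s(\beta)$ in $W$. Also,
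$$\Gamma\subseteq V_{\xi\res n}\cup V_{\eta\res n}\cup\{z:|z|<r\}.$$
By \eqref{limit}, $\Gamma$ misses $L_\alpha$ and $L_\beta$. These continua therefore lie in different components of $W\setminus\Gamma$.
\end{proof}

Part (b) of the Main Theorem is contained in the following.

\begin{ut}\label{rational}
Let $X$ be a non-degenerate connected subset of a rational plane continuum $K$. Then every non-empty open subset of $X$ contains a connected set with non-empty interior in $X$. In particular, $X$ is not biconnected.
\end{ut}

\begin{proof}
Let $x\in X$, and let $\Delta$ be any open ball centered at $x$ which does not contain $X$. We find the required connected set inside $\Delta$. Since $X$ is connected, there exists $b\in X\cap\partial\Delta$. Let $U$ be a $K$-open neighborhood of $x$, with countable boundary in $K$, such that $\overline U\subseteq\Delta$. Apply (T3) to the sets $\overline U$ and $(K\cap\overline\Delta)\setminus U$. We get a simple closed curve in $\Delta$ which separates $x$ from $b$ and meets $K$ in a countable set. The disc $W$ bounded by this curve lies in $\Delta$, so $b\notin W$ and $x\in\inter W$.

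Let $Y$ be the closure in $X$ of $X\cap\inter W$, and let $\mathcal F$ be the family of non-empty clopen subsets of $Y$. A member of $\mathcal F$ missing $\partial W$ would be a proper clopen subset of $X$, so (B1) holds. Condition (B2) is clear. Since $K\cap\partial W$ is countable, Lemma \ref{branch}(a) shows that (B3) fails. So some $B\in\mathcal F$ is connected. It contains $B\cap\inter W$, which is non-empty and open in $X$.

The space $X$ has no isolated points. Applying the above in two disjoint open sets, we obtain two disjoint non-degenerate connected subsets of $X$. By (T2), $X$ is not biconnected.
\end{proof}

Example 2 shows that Theorem \ref{rational} fails for Suslinian continua. A version with quasi-components survives.

\begin{ul}\label{quasi}
Let $X$ be a connected subset of a Suslinian plane continuum. Let $W$ be a disc such that $X\cap\inter W\neq\varnothing$ and $X\not\subseteq W$. Then some quasi-component of $X\cap W$ has non-empty interior in $X$.
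\end{ul}

\begin{proof}
Fix a non-empty open $O\subseteq X$ whose closure in the plane lies in $\inter W$. Let $\mathcal F$ be the family of clopen subsets of $X\cap W$ which meet $O$. Condition (B1) holds because $X$ is connected and $X\not\subseteq W$, and (B2) is clear. By Lemma \ref{branch}(b), condition (B3) fails for some $B\in\mathcal F$. Then no clopen subset of $X\cap W$ separates two points of $B\cap O$. So the non-empty $X$-open set $B\cap O$ lies in a single quasi-component of $X\cap W$.
\end{proof}

The next two theorems give part (d) of the Main Theorem. For Borel sets, the first one follows from \cite[Theorem A]{buried}.

\begin{ut}\label{explosion}
No Suslinian plane continuum contains a connected set with an explosion point.
\end{ut}

\begin{proof}
Suppose $X$ is such a set, with explosion point $p$. Take a disc $W$ which misses $p$ and whose interior meets $X$. The quasi-components of $X\cap W$ are singletons. By Lemma \ref{quasi}, $X$ has an isolated point, which is absurd.
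\end{proof}

\begin{ut}\label{indec}
No Suslinian plane continuum contains an indecomposable connected set.
\end{ut}

\begin{proof}
Suppose $X$ is such a set. Take disjoint discs $W$ and $W'$ whose interiors meet $X$. By Lemma \ref{quasi}, there is a non-empty open $G\subseteq X$ which lies in one quasi-component of $X\cap W$. We will produce a branching family in $W'$. Interiors of subsets of $X$ are taken in $X$.

Call a closed set $A\subseteq X$ \textit{removable} if $A\cap G=\varnothing$ and every non-empty clopen subset of $X\setminus A$ meets $G$. For instance, $X\setminus G$ is removable.

\begin{ucl}The intersection of a non-empty family of removable sets is removable. So is every relatively clopen subset of a removable set.\end{ucl}

\begin{proof}[Proof of Claim 7]
Let the sets $A_i$ be removable. A non-empty clopen subset of $X\setminus\bigcap_iA_i$ meets some $X\setminus A_i$ in a non-empty clopen subset of that space. So it meets $G$.

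Next let $A$ be removable, and let $\{A_0,A_1\}$ be a partition of $A$ into closed sets. Suppose $M$ is clopen in $X\setminus A_0$ and misses $G$. Then $M\setminus A$ is clopen in $X\setminus A$ and misses $G$, so it is empty. Thus $M$ is a closed subset of $A_1$, and hence of $X$. It is also open in $X$, and $M\neq X$. Therefore $M=\varnothing$, and $A_0$ is removable.
\end{proof}

\begin{ucl}Every removable set with non-empty interior meets $W$.\end{ucl}

\begin{proof}[Proof of Claim 8]
Suppose $A$ is removable and misses $W$. Both parts of a separation of $X\setminus A$ would meet $G$. This cannot happen, since $X\cap W\subseteq X\setminus A$ and $G$ lies in one quasi-component of $X\cap W$. So $X\setminus A$ is connected. It contains $G$, so by indecomposability it is dense in $X$. Hence $A$ has empty interior.
\end{proof}

\begin{ucl}Let $A$ be removable, and let $U\subseteq A$ be a non-empty open subset of $X$. There are disjoint removable sets $A_0,A_1\subseteq A$ such that $U\cap A_0$ and $U\cap A_1$ are non-empty and open in $X$.\end{ucl}

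\begin{proof}[Proof of Claim 9]
By Claim 7 there is a smallest removable set $A'$ containing $U$, and $A'\subseteq A$. It is a proper closed subset of $X$ with non-empty interior, so it is not connected. Partition $A'$ into non-empty closed sets $A_0$ and $A_1$. Both are removable by Claim 7. By minimality neither contains $U$, so both meet $U$. Finally, $U\cap A_i=U\setminus A_{1-i}$ is open.
\end{proof}

Fix a non-empty open $O\subseteq X$ whose closure in the plane lies in $\inter W'$. Let $\mathcal F$ consist of all sets $B$ such that $B\cap O$ has non-empty interior, and $B$ is a clopen subset of $A\cap W'$ for some removable $A$. Taking $A=X\setminus G$, we see that $X\cap W'\in\mathcal F$. Let $B\in\mathcal F$, with $A$ as in the definition, and let $U$ be the interior of $B\cap O$. We check the three branching conditions.

If $B$ missed $\partial W'$, then it would be clopen in $A$, and thus removable by Claim 7. As $B$ contains $U$ and misses $W$, this would contradict Claim 8. So (B1) holds.

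If $B$ is partitioned into relatively open sets, then each part is clopen in $A\cap W'$, and any part which meets $U$ belongs to $\mathcal F$. So (B2) holds.

Let $A_0$ and $A_1$ be given by Claim 9. The sets $B\cap A_0$ and $B\cap A_1$ are disjoint and closed in $B$. Moreover, $B\cap A_i$ is clopen in $A_i\cap W'$ and contains $U\cap A_i$, so it belongs to $\mathcal F$. So (B3) holds.

Every member of $\mathcal F$ meets $O$. Lemma \ref{branch}(b) now contradicts the Suslinian property.
\end{proof}

\section{Conclusion}

The table records whether a connected set of each kind can lie in a continuum of each kind. Every ``yes'' is witnessed by a completely metrizable plane set, and every ``no'' holds for arbitrary subsets.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{l|ccc}
&dispersion point&explosion point&indecomposable\\ \hline
rational&yes \cite{lip}&yes (Example 1)&yes \cite{lip}\\
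Suslinian, planar&yes (Example 2)&no (Theorem \ref{explosion})&no (Theorem \ref{indec})\\
rational, planar&no (Theorem \ref{rational})&no (Theorem \ref{rational})&no (Theorem \ref{rational})
\end{tabular}
\end{center}

In particular, the connected plane sets in \cite{lip}, \cite[Section 5]{dl} and Example 1 have rational compactifications, but none of those compactifications embeds into the plane.

Two natural strengthenings of Example 1 are impossible. By \cite[Section 4]{dl}, the complement of the explosion point cannot be almost zero-dimensional. And ``discrete'' cannot be replaced by ``finite''. Indeed, if $U$ is a non-empty open set with finite boundary in a non-degenerate connected space, then $\overline U$ has only finitely many components, and so one of them is non-degenerate.

In Example 2, the complement of the dispersion point is a hereditarily disconnected $G_\delta$-set which is zero-dimensional at none of its points. So the theorem of \cite{chain} does not extend from chainable continua to plane continua, and \cite[Theorem A]{buried} does not extend from totally disconnected sets to hereditarily disconnected sets. We do not know whether a dispersion point is the only way for a biconnected set to arise in this setting.

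\begin{uq}Does every biconnected subset of a Suslinian plane continuum have a dispersion point?\end{uq}

\begin{thebibliography}{99}

\bibitem{hpb}H. Cook, W.T. Ingram and A. Lelek, A list of problems known as Houston Problem Book, in: Continua (Cincinnati, OH, 1994), Lecture Notes in Pure and Appl. Math. 170, Dekker, New York, 1995, 365--398.
\bibitem{cl}H. Cook and A. Lelek, On the topology of curves IV, Fund. Math. 76 (1972) 167--179.
\bibitem{deb}W. D\k{e}bski, Note on a problem by H. Cook, Houston J. Math. 17 (1991) 439--441.
\bibitem{dl}J.J. Dijkstra and D.S. Lipham, On cohesive almost zero-dimensional spaces, Canad. Math. Bull. 64 (2021); arXiv:2002.07010.
\bibitem{ili}S.D. Iliadis and E.D. Tymchatyn, Compactifications with minimum rim-types of rational spaces, Houston J. Math. 17 (1991) 311--323.
\bibitem{kk}B. Knaster and C. Kuratowski, Sur les ensembles connexes, Fund. Math. 2 (1921) 206--255.
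\bibitem{kur32}C. Kuratowski, Une application des images de fonctions \`a la construction de certains ensembles singuliers, Mathematica 6 (1932) 120--123.
\bibitem{kur}K. Kuratowski, Topology, Vol. II, Academic Press, New York, 1968.
\bibitem{lel}A. Lelek, On plane dendroids and their end points in the classical sense, Fund. Math. 49 (1961) 301--319.
\bibitem{lip}D.S. Lipham, Dispersion points and rational curves, Proc. Amer. Math. Soc. 148 (2020) 2671--2682.
\bibitem{chain}D.S. Lipham, Totally disconnected subsets of chainable continua, arXiv:2204.01493.
\bibitem{ray}D.S. Lipham, On the closure of a plane ray that limits onto itself, arXiv:2509.13598.
\bibitem{buried}D. Lipham, J. van Mill, M. Tuncali, E. Tymchatyn and K. Valkenburg, Buried points of plane continua, arXiv:2401.10206.
\bibitem{tym}E.D. Tymchatyn, Compactifications of rational spaces, Houston J. Math. 3 (1977) 131--139.
\bibitem{why}G.T. Whyburn, Analytic Topology, Amer. Math. Soc. Colloq. Publ. 28, New York, 1942.

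\end{thebibliography}
\end{document}
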